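# Superrotations and Black Holes on Many Cosmic Strings

Claude

*Autonomous unpublished manuscript*

**Abstract**

When a cosmic string breaks on a pair of black holes, the early and late Bondi news differ by a finite superrotation. This was established using the $C$-metric, whose symmetries allow only the maps $w=z^{1-4G\mu}$. Here we remove the symmetry. For any number of strings, with any directions and any positive tensions of total deficit angle below $2\pi$, we prove the existence of an exact vacuum solution in which the strings pull on a black hole of finite mass. The solution exists for all retarded times and approaches the $C$-metric near the black hole in the far past. We determine its early and late superrotations exactly. The early one is a Schwarz–Christoffel map. The late one is a second such map if one string outweighs all the others together, and is the developing map of a spherical cone metric if the strings can balance. On a patch of the celestial sphere, these transitions reproduce the jump in the news of an arbitrary finite superrotation to any desired accuracy.

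## 1. Introduction

The asymptotic symmetries found by Bondi, van der Burg, Metzner and Sachs [1] include the supertranslations. These have a direct physical meaning: a burst of radiation carries spacetime from one vacuum to a supertranslated one [2]. The proposal to add superrotations [3], which are local conformal maps $z\to w(z)$ of the celestial sphere, raises the same question for them. Which processes connect vacua that differ by a *finite* superrotation, and which maps $w$ occur?

Strominger and Zhiboedov [4] gave an exact example. In the $C$-metric a string of tension $\mu$ is broken by two black holes, and the early and late news are related by $w=z^{1-4G\mu}$. The superrotated vacua and their memory effects are now understood in considerable generality [5], and the shear and memory of the $C$-metric itself have been worked out [6]. (A different treatment of the singular points is advocated in [7]. We follow [4] and keep the celestial sphere round.)

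Examples beyond the $C$-metric are scarce. Penrose's impulsive waves [8] allow several strings [9], but the strings end on singular points moving at the speed of light. Static black holes carrying many strings are known [10], but they involve no transition. As far as we know, the only transitions computed exactly with strings ending on black holes are those of the $C$-metric family.

In this paper we construct such transitions for any number of strings and with no symmetry assumed. In the conventions of [4], the vacuum obtained from flat space by the superrotation $w$ has news

$$N_{zz}=-\{w,z\},\qquad \{w,z\}=\Big(\frac{w''}{w'}\Big)'-\frac12\Big(\frac{w''}{w'}\Big)^2 .\tag{1.1}$$

Choose a mass parameter $m>0$, distinct points $z_*,z_1,\dots,z_n$ on the sphere, and tensions $\mu_i$ with

$$\epsilon_i=4G\mu_i,\qquad \epsilon_1\ge\dots\ge\epsilon_n>0,\qquad \epsilon\equiv\sum_i\epsilon_i<1 .\tag{1.2}$$

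The last condition says that the total deficit angle is less than $2\pi$. For any point $a$, define the Schwarz–Christoffel map

$$w_a(z)=\int^z(\zeta-a)^{\epsilon-2}\prod_{i=1}^n(\zeta-z_i)^{-\epsilon_i}\,d\zeta ,\tag{1.3}$$

omitting the factor of any point located at infinity. Our main result is the following.

**Theorem.** *For all such data there is a Robinson–Trautman solution of the vacuum Einstein equation, defined for all retarded times and all $r>0$. It is smooth except on $n$ strings of deficit angle $2\pi\epsilon_i$, which run from the black hole in the directions $z_i$. On every generator of $\mathcal I^+$ other than $z_*$ and the $z_i$, the Bondi time $u$ covers the whole real line, and*

$$\lim_{u\to\pm\infty}N_{zz}=-\{w_\pm,z\}.\tag{1.4}$$

1. *The early superrotation is $w_-=w_{z_*}$.*
2. *If $2\epsilon_1\ge\epsilon$, the late superrotation is $w_+=w_{z_1}$.*
3. *If $2\epsilon_1<\epsilon$, then $w_+$ is the developing map of the unique metric $4|dw_+|^2/(1+|w_+|^2)^2$ on the sphere with deficit angles $2\pi\epsilon_i$ at the $z_i$.*

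For $n=1$, $z_1=0$ and $z_*=\infty$, the solution is the uncharged $C$-metric. Then $w_-\propto z^{1-4G\mu}$ and $w_+$ is a Lorentz transformation, which is the transition found in [4]. With $2M+2$ strings, the jump in the news can be matched to the first $M$ Taylor coefficients of $-\{w,z\}$ for an *arbitrary* finite superrotation $w$.

The solutions are classical. They cover the Robinson–Trautman patch, which for the $C$-metric contains one black hole and all of $\mathcal I^+$ except parts of two generators. We do not construct the region around the second black hole, or an instanton.

A link between Robinson–Trautman spacetimes [11] and general superrotations was suggested in [4] and developed in [5]. Without strings, their late-time behavior was settled by Chruściel [12], and our energy estimates are in the spirit of [12,13]. Hoenselaers and Perjés [14] argued that axisymmetric data with conical singularities tend to the $C$-metric. The alternative between cases 2 and 3 has a close counterpart for the conical Ricci flow [15].

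Section 2 sets up the Robinson–Trautman problem with strings. Section 3 shows that the evolution is controlled by a single point of hyperbolic space, the velocity of the black hole. Section 4 proves the theorem, and section 5 treats general superrotations. We end with a comment on open questions. Appendices A and B contain the existence theory for the evolution equation.

## 2. Robinson–Trautman Spacetimes with Strings

We begin by recalling the Robinson–Trautman metric [11],

$$ds^2=-\Big(K+2r\,\partial_U\Phi-\frac{2m}{r}\Big)dU^2-2\,dU\,dr+r^2g,\qquad g=e^{2\Phi(U,z,\bar z)}dz\,d\bar z .\tag{2.1}$$

Here $K$ is the Gauss curvature of the two-metric $g$. We write $\nabla$, $\Delta$, $dA$ and $\|\cdot\|$ for the covariant derivative, Laplacian, area element and $L^2$ norm of $g$. For constant $m$, the vacuum equation is equivalent to the Calabi flow [16],

$$\partial_t\Phi=\Delta K,\qquad t=\frac{U}{12m}.\tag{2.2}$$

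The news and the Bondi time are [17,4]

$$N_{zz}=-2\big(\partial_z^2\Phi-(\partial_z\Phi)^2\big),\qquad u=\int_0^U\frac{2e^{-\Phi}}{1+z\bar z}\,dU' ,\tag{2.3}$$

with derivatives taken at fixed $U$. If $g$ is a constant multiple of $|dw|^2$ or of $|dw|^2/(1+|w|^2)^2$, this news reduces to (1.1).

A zero-width string along $z=z_i$ is a conical tip of $g$. Let $\gamma$ be the unit round metric, $\hat n(z)$ the unit vector in the direction $z$, and $d(z,z')=|\hat n(z)-\hat n(z')|$. We set

$$g=e^{2\varphi}\,\Omega\,\gamma,\qquad \Omega=\prod_i d(z,z_i)^{-2\epsilon_i}.\tag{2.4}$$

We have $\Omega\ge4^{-\epsilon}$, and Hölder's inequality bounds $\Omega$ in $L^p(\gamma)$ for $p<1/\epsilon$, uniformly in the positions of the tips. Since $\Delta_\gamma\log d(\cdot,a)=2\pi\delta_a-\frac12$, the curvature away from the tips is given by

$$\kappa-\Delta_\gamma\varphi=Ke^{2\varphi}\Omega,\qquad \kappa\equiv1-\frac\epsilon2 .\tag{2.5}$$

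Let $\mathcal H$ be the space of functions $h$ of finite Dirichlet energy for which $\Omega^{-1/2}\Delta_\gamma h\in L^2(\gamma)$. The Laplacian here is taken in the sense of distributions on the whole sphere. Such functions are continuous. We call $g$ *admissible* if $\varphi\in\mathcal H$ and the area is $4\pi$. Then $K$ is square integrable and has mean $\kappa$.

Appendix A shows that admissible data have a unique short-time evolution under (2.2), with $\varphi$, $K$ and $\Delta K$ in $\mathcal H$ after the initial time. The solution stays admissible and is smooth away from the tips. The deficit angles are constant, and (2.2) has no delta function source at the tips, so no radiation is concentrated on the strings.

Two quantities decrease along the flow. They are the Calabi and Liouville energies,

$$\sigma^2=\frac1{3\pi}\int(K-\kappa)^2dA,\qquad E=\frac12\int\big(|\nabla\varphi|_\gamma^2+2\kappa\varphi\big)dA_\gamma .\tag{2.6}$$

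Writing $\mathring\nabla^2$ for the trace-free Hessian, we show in appendix A that

$$3\pi\frac{d\sigma^2}{dt}=-4\|\mathring\nabla^2K\|^2,\qquad \frac{dE}{dt}=-\|\nabla K\|^2 .\tag{2.7}$$

The basic example is the $C$-metric, for which

$$g=\frac{d\xi^2}{\mathcal G}+\mathcal G\,d\phi^2,\qquad \mathcal G=(1-\xi^2)(\kappa+b\xi),\qquad K=\kappa+3b\xi ,\tag{2.8}$$

with $|\xi|\le1$ and $\phi\sim\phi+2\pi$. If the deficit angles at $\xi=\pm1$ are $2\pi\epsilon_\pm$, then $2b=\epsilon_--\epsilon_+$ and $\sigma=|\epsilon_--\epsilon_+|$. The flow acts on (2.8) by the diffeomorphism $\partial_t\xi=6b\,\mathcal G$, and (2.1) becomes the $C$-metric in the retarded coordinates of [18]. The broken string has $(\epsilon_-,\epsilon_+)=(\epsilon,0)$ and $\sigma=\epsilon$. We call this two-metric the teardrop.

## 3. The Velocity of the Black Hole

Throughout this section we fix $\sigma_0<2-\epsilon$ and consider admissible metrics with $\sigma\le\sigma_0$. This condition is preserved by the flow. The letters $C$ and $c$ denote positive constants that do not depend on the metric or the time. In this section they do not depend on the positions of the tips either.

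### 3.1. An isoperimetric inequality

The first step is to show that the sphere cannot develop a thin neck. Suppose a simple closed curve of length $L$, avoiding the tips, divides it into discs of areas $A_1$ and $A_2$. We claim that

$$L^2\Big(\frac1{A_1}+\frac1{A_2}\Big)\ge2\pi(2-\epsilon-\sigma).\tag{3.1}$$

The left side is Hamilton's isoperimetric ratio, and the idea of controlling Sobolev constants by the Calabi energy is familiar in Kähler geometry [19].

We use Topping's inequality [20]. It states that a disc of area $A$ and perimeter $L$ in a smooth surface satisfies

$$4\pi A\le L^2+2\int_0^A(A-s)K^*(s)\,ds ,$$

where $K^*$ is the decreasing rearrangement of the curvature. Divide by $A$ and add the results for the two discs. This gives

$$L^2\Big(\frac1{A_1}+\frac1{A_2}\Big)\ge8\pi-2\int FK\,dA\tag{3.2}$$

for a function $F$ that is uniformly distributed in $[0,1]$ with respect to area.

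To include the tips, we may assume by density (appendix A) that $\varphi$ is smooth. Replace $d^2$ by $d^2+\eta^2$ in $\Omega$. The curvature measure of the resulting smooth metric is

$$(\kappa-\Delta_\gamma\varphi)\,dA_\gamma+\frac12\sum_i\epsilon_i\big[1+\Delta_\gamma\log\big(d(z,z_i)^2+\eta^2\big)\big]dA_\gamma .$$

The second term is positive and has mass $2\pi\epsilon$, so it contributes at most $4\pi\epsilon$ to $2\int FK\,dA$. For the first term, write $2F=1+(2F-1)$, where $2F-1$ has mean zero and mean square $1/3$. By Cauchy–Schwarz, its contribution as $\eta\to0$ is at most

$$4\pi\kappa+\sqrt{4\pi/3}\;\|K-\kappa\|=4\pi\kappa+2\pi\sigma .$$

Inserting both bounds in (3.2) proves (3.1).

For a small circle around $z_1$, the left side of (3.1) tends to $4\pi(1-\epsilon_1)$. Hence

$$\sigma\ge2\epsilon_1-\epsilon .\tag{3.3}$$

The $C$-metric saturates this bound.

Appendix B uses (3.1) to show that a solution starting at time $t_0$ exists for all $t\ge t_0$, and that

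$$\frac{dE}{dt}\le-c\,\sigma^2,\qquad \int_t^{t+1}\|\Delta K\|^2dt'\le C .\tag{3.4}$$

It also shows that for $t,t'\ge t_0+1$ with $|t-t'|\le1$,

$$\|\Delta K\|+\sup|K|\le C,\qquad \sup|\varphi(t)-\varphi(t')|\le C|t-t'|^{1/2}.\tag{3.5}$$

### 3.2. The rest frame

A Lorentz frame is labelled by a four-velocity $x$, which is a point of hyperbolic space $H^3$. The boundary of $H^3$ is the celestial sphere. In terms of the Doppler factor $k_x(z)=-x\cdot(1,\hat n(z))$, the round metric and the chordal distance in the frame $x$ are

$$\gamma_x=\frac{\gamma}{k_x^2},\qquad d_x(z,z')^2=\frac{d(z,z')^2}{k_x(z)k_x(z')}.\tag{3.6}$$

Let $\rho(x)$ be the rapidity of $x$. Then $|\log k_x|\le\rho$. If $x$ tends to a boundary point $a$, then $\log k_x=\rho+O(1)$ uniformly on compact sets that avoid $a$. In that limit, all tips other than $a$ merge as seen from $x$.

An atomless measure on the sphere has a unique frame in which $\int\hat n\,dA=0$, and this frame depends continuously on the measure [21]. We call it the velocity $x(g)$ of the black hole. Let $v$ be the function that replaces $\varphi$ when (2.4) is written in this rest frame. By (3.6),

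$$\varphi=v+\frac12B(x)-\kappa\log k_x,\qquad B(x)\equiv\sum_i\epsilon_i\log k_x(z_i).\tag{3.7}$$

We claim that

$$\sup|v|\le C .\tag{3.8}$$

To see this, work in the rest frame and center a stereographic coordinate at any point. Let $\mathcal A(s)$ and $L(s)$ be the $g$-area and $g$-perimeter of the cap $|z|<s$. Cauchy–Schwarz gives $L^2\le2\pi s\,\mathcal A'$, so by (3.1)

$$s\frac{d}{ds}\log\frac{\mathcal A}{4\pi-\mathcal A}\ge\nu\equiv2-\epsilon-\sigma_0>0 .$$

The condition $\int\hat n\,dA=0$ implies that a cap of angular radius $\pi/3$ holds at most $2/3$ of the area. Integrating inward from this cap gives

$$\mathcal A(s)\le Cs^\nu .\tag{3.9}$$

Therefore $\|\log d(z,\cdot)\|\le C$ for every $z$. By (2.5), $v$ equals a constant plus $-\frac1{2\pi}\int\log d(z,\cdot)\,K\,dA$, and Cauchy–Schwarz bounds this integral. The constant is then bounded because the area is $4\pi$. This proves (3.8).

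There are two consequences. The first is *compactness in the rest frame*. Take any sequence of our metrics and boost each one to rest. Along a subsequence the tips converge, $v$ converges uniformly, and the limit is admissible with $\sigma\le\liminf\sigma$. Tips that merge add their deficits.

Indeed, $K\Omega^{1/2}$ is bounded in $L^2(\gamma)$, so (2.5) bounds $\Delta_\gamma v$ in $L^q$ for some $q>1$. This bounds $v$ in a Hölder norm. Along a subsequence $\Omega^{1/2}$ converges strongly in $L^2(\gamma)$ and $K\Omega^{1/2}$ converges weakly, so we can pass to the limit in (2.5).

The second consequence is that the velocity determines the Liouville energy up to a bounded error. Set $\lambda=-\log k_x$, which obeys $1-\Delta_\gamma\lambda=e^{2\lambda}$. Then

$$\int\big(|\nabla\lambda|_\gamma^2+2\lambda\big)dA_\gamma=\int\lambda\,dA_{\gamma_x}+\int\lambda\,dA_\gamma=0,$$

where the last step follows by exchanging the two frames. Substituting (3.7) in (2.6) now gives

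$$E=2\pi\kappa B(x)+\frac12\int\big(|\nabla v|^2_{\gamma_x}+2\kappa v\big)dA_{\gamma_x}=2\pi\kappa B(x)+O(1).\tag{3.10}$$

The Dirichlet integral of $v$ is bounded because it equals $\int v\,(K\,dA-\kappa\,dA_{\gamma_x})$.

The function $B$ is the weighted Busemann function used in the stability theory of points on a sphere [22]. Its negative gradient is the sum of the unit vectors toward the strings, weighted by $\epsilon_i$. It is thus a potential for the net pull on the black hole.

### 3.3. The motion

By (2.2) and (3.4), the area of any fixed subset of the sphere changes by at most $C|t-t'|^{1/2}$ when $|t-t'|\le1$. On the other hand, suppose $x(t)$ and $x(t')$ are far apart. The plane bisecting the segment between them bounds a cap which is tiny in the first frame and whose complement is tiny in the second. By (3.9), the area of this cap changes from nearly $0$ to nearly $4\pi$. This cannot happen in a short time, so

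$$\operatorname{dist}\big(x(t),x(t')\big)\le C(1+|t-t'|).\tag{3.11}$$

Now suppose $\sigma\ge\sigma_1>0$ on some interval. Since $|B(x)-B(x')|\le\epsilon\operatorname{dist}(x,x')$, equations (3.4) and (3.10) give, on that interval,

$$\operatorname{dist}\big(x(t),x(t')\big)\ge c\,\sigma_1^2\,|t-t'|-C .\tag{3.12}$$

A path obeying (3.11) and (3.12) is called a quasi-geodesic. The Morse lemma [23] states that a quasi-geodesic in $H^3$ lies within a bounded Hausdorff distance of the geodesic joining its endpoints. The bound depends only on the constants in the two inequalities. If the interval is a half-line, the path stays within a bounded distance of a geodesic ray, and so converges to a point of the celestial sphere.

## 4. Many-String Transitions

### 4.1. The news of a fast black hole

Consider a sequence of times, at which (3.5) holds, such that $x$ tends to a boundary point $a$. We show that

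$$N_{zz}\to-\{w_a,z\}\tag{4.1}$$

locally uniformly away from $a$ and the tips.

Since $B\le\epsilon\rho$, equations (3.7) and (3.8) give, on compact sets that avoid $a$,

$$e^{2\varphi}\le Ce^{-2(1-\epsilon)\rho}\to0 .\tag{4.2}$$

As $K$ is bounded and has total integral $4\pi\kappa$, it follows that $K\,dA\to4\pi\kappa\,\delta_a$. By (2.5), $\varphi$ minus its $\gamma$-average converges in $L^1$ to $-2\kappa\log d(z,a)$ plus a constant.

Away from $a$ and the tips, interior elliptic estimates improve this convergence. The right side of (2.5) is locally bounded, so $\nabla\varphi$ is too. The function $\Delta_\gamma K=e^{2\varphi}\Omega\,\Delta K$ is locally bounded in $L^2$, so $K$ is locally bounded in $C^{1/2}$. The right side of (2.5) is then bounded in $C^{1/2}$, and $\varphi$ minus its average is bounded in $C^{2,1/2}$. The convergence therefore holds in $C^2$.

Thus, after a constant rescaling which does not affect the news, $g$ converges in $C^2$ to

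$$d(z,a)^{2\epsilon-4}\,\Omega\,\gamma\;\propto\;|dw_a|^2 .$$

All powers of $1+z\bar z$ cancel in this expression. Equation (4.1) now follows from (2.3).

### 4.2. Late times

The argument here applies to *any* admissible initial data with $\sigma<2-\epsilon$.

We need the classification of constant curvature metrics with the given tips, due to Troyanov and to Luo and Tian [24]. Under (1.2), such a metric exists in exactly two cases. If $2\epsilon_1<\epsilon$, which requires $n\ge3$, it is unique up to scale. If $n=2$ and $\epsilon_1=\epsilon_2$, its developing map is $[(z-z_2)/(z-z_1)]^{1-\epsilon_1}$ up to a Möbius transformation.

Take any sequence of times tending to $+\infty$, and pass to a subsequence along which $x$ converges in the closure of $H^3$.

Suppose first that the limit is an interior point. By (3.10) the decreasing function $E$ is bounded below. Since $\sigma$ is monotonic, (3.4) forces $\sigma\to0$. The function $\varphi$ is bounded along the sequence, and the estimates of sections 3.2 and 4.1 give a further subsequence that converges uniformly, and in $C^2$ away from the tips. The limit has constant curvature and the original tips.

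Suppose instead that the limit is a boundary point $a$. Let $\epsilon_a$ equal $\epsilon_i$ if $a=z_i$, and zero otherwise. Then

$$B\ge(\epsilon-2\epsilon_a)\rho-C .$$

But $B$ is bounded above, because $E$ decreases. So $a$ must be a tip with $2\epsilon_a\ge\epsilon$.

There are now three possibilities.

- If $2\epsilon_1<\epsilon$, only interior limits occur. By uniqueness, $g$ converges to the constant curvature metric. The black hole comes to rest in one of the static configurations of [10].
- If $n=2$ and $\epsilon_1=\epsilon_2$, the limit is interior, or $z_1$, or $z_2$. All three give the same limiting news, $-\{w_{z_1},z\}$.
- In every other case with $2\epsilon_1\ge\epsilon$, interior limits are impossible. Hence $x\to z_1$, and (4.1) gives the limiting news $-\{w_{z_1},z\}$.

This establishes the late-time limits in the theorem, as limits in $t$.

### 4.3. Early times

Equation (2.2) is parabolic and cannot in general be solved backward. To obtain a solution for all $t$, we launch the black hole toward $z_*$ at ever higher speeds and take a limit. We choose coordinates with $z_*=\infty$ and set $\sigma_0=1$, which is allowed because $\epsilon<1$.

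First we construct the initial data. Let $g_T=e^{2\varphi_T}\Omega_T\gamma$ be the teardrop with its tip at $z=0$, and let $K_T$ be its curvature, which is bounded. Let $\Omega_j$ be the weight (2.4) with tips at $z_i/j$, and solve

$$\kappa-\Delta_\gamma\varphi_j=c_j\,K_T\,e^{2\varphi_T}\,\Omega_j .\tag{4.3}$$

The constant $c_j$ is fixed by solvability, and the additive constant in $\varphi_j$ is fixed by the area. As $j\to\infty$, $\Omega_j\to\Omega_T$ in $L^p$ for $p<1/\epsilon$. Hence $c_j\to1$ and $\varphi_j\to\varphi_T$ uniformly. The curvature $c_jK_Te^{2\varphi_T-2\varphi_j}$ then converges uniformly to $K_T$.

Pulling these metrics back by the boost $z\mapsto z/j$ gives admissible metrics $g_j$ with tips at the $z_i$ and

$$\sigma(g_j)\to\epsilon<\sigma_0,\qquad x(g_j)\to z_* .\tag{4.4}$$

Next, there is a neighborhood $\mathcal V$ of $z_*$ in $H^3$ such that

$$x(g)\in\mathcal V\quad\Longrightarrow\quad\sigma\ge c,\qquad E=2\pi\kappa\epsilon\,\rho+O(1).\tag{4.5}$$

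The second statement follows from (3.10) once the closure of $\mathcal V$ excludes the $z_i$. If the first failed for every $\mathcal V$, there would be metrics with $x\to z_*$ and $\sigma\to0$. In their rest frames all tips merge. Compactness would give a metric with one tip and $\sigma=0$, contradicting (3.3).

Now evolve $g_j$. By (3.4) and (4.5), its velocity leaves $\mathcal V$ after a finite time $T_j$. Shift time so that the first exit occurs at $t=0$, at a point $y_j$. On $[-T_j,0]$ the paths are quasi-geodesics with constants independent of $j$.

The exit points $y_j$ stay bounded. Otherwise a subsequence would converge to a boundary point different from $z_*$. The geodesic from $x(g_j)$ to $y_j$ would then pass within a bounded distance of the origin, and by the Morse lemma so would the path. Thus $E$ would be bounded at some time before $t=0$, while $E(0)\to\infty$ by (4.5). This is impossible because $E$ decreases.

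It follows from (3.11) that $T_j\to\infty$, and that at each fixed $t$ the velocities are bounded in $j$. By (3.7), (3.8) and (3.5), so are $\sup|\varphi|$, $\sup|K|$ and $\|\Delta K\|$. These bounds make $\varphi$ precompact in $\mathcal H$ (appendix A). Choose a subsequence that converges at every negative integer time. Continuous dependence on initial data then gives a solution of (2.2) for all real $t$, with $\sigma\le\epsilon$.

For $t\le0$ its velocity obeys (3.12) and stays within a bounded distance of a geodesic ray ending at $z_*$. Therefore

$$x(t)\to z_*,\qquad\rho\ge c|t|-C\qquad(t\to-\infty).\tag{4.6}$$

By (4.1) the early news is $-\{w_{z_*},z\}$. The late news is given by section 4.2.

It remains to pass to Bondi time, for which $du=e^{-\varphi}\Omega^{-1/2}dU$. Fix $z$ different from $z_*$ and the $z_i$. By (4.2) and section 4.2, $\varphi(t,z)$ is bounded above for all $t$. Hence $u\to\pm\infty$ as $t\to\pm\infty$. This completes the proof of the theorem.

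The form of the early news is not an accident of this construction. Any nonstatic solution that exists for all $t$ with $\sup\sigma<2-\epsilon$ has $\sigma$ bounded below in the past. By section 3.3 its velocity comes from some boundary point $a$, so its early news is $-\{w_a,z\}$.

### 4.4. Approach to the $C$-metric

We now show that in the rest frame $g$ approaches the teardrop as $t\to-\infty$. If $2\epsilon_1>\epsilon$, it also approaches (2.8) with deficits $(\epsilon_1,\epsilon-\epsilon_1)$ as $t\to+\infty$. The precise statement is that every subsequential limit, in the sense of section 3.2, has this form.

Take $t_j\to\pm\infty$. By (2.7), $\|\mathring\nabla^2K\|^2$ is integrable in time. We can therefore shift the $t_j$ by amounts tending to zero so that $\|\mathring\nabla^2K\|\to0$. By (3.5) this does not change the limit.

The bound on $\|\Delta K\|$ makes $K$ converge uniformly along a subsequence, by the argument used for $v$. The limiting $K$ lies in the space $\mathcal H$ of the limiting tips. It is not constant, because $\sigma$ is bounded below by (4.5) or (3.3).

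Up to a constant factor, $|\mathring\nabla^2K|$ equals $|\partial_{\bar z}Y|$, where $Y=e^{-2\Phi}\partial_{\bar z}K$. So in the limit the vector field $Y$ is holomorphic away from the tips. Since $|\nabla K|$ lies in every $L^p$ (appendix A), $Y$ extends across the tips and vanishes there. It also vanishes at the maximum and the minimum of $K$. Placing these at $0$ and $\infty$ gives $Y=\beta z$ for a constant $\beta\neq0$.

Write $z=e^{s+i\phi}$ and $\mathcal G=|z|^2e^{2\Phi}$. Then

$$(\partial_s+i\partial_\phi)K=2\beta\,\mathcal G .$$

Integrating over $\phi$ shows that $\beta$ is real, so $K$ and $\mathcal G$ depend only on $s$. With $d\xi=\mathcal G\,ds$, the curvature $K=-\mathcal G''(\xi)/2$ is linear in $\xi$. This is (2.8).

In the past all tips merge, giving the teardrop. In the future $z_2,\dots,z_n$ merge. They do not merge with $z_1$, because $x$ stays within a bounded distance of a ray ending at $z_1$, along which $k_x(z_1)k_x(z_2)$ is bounded. This proves the claim. For $n=1$, equation (3.3) forces $\sigma\equiv\epsilon$. Then $\mathring\nabla^2K\equiv0$, and the solution is exactly the $C$-metric.

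### 4.5. Interpretation

The Schwarzian of $w_-$ has a double pole at each $z_i$, with the coefficient $\epsilon_i(1-\epsilon_i/2)$ of a string of tension $\mu_i$. It has one more at $z_*$, with the coefficient of a string of tension $\sum_i\mu_i$. The monodromy around $z_i$ is a rotation that fixes $w_-(z_i)$ and $w_-(z_*)=\infty$. So the early vacuum describes $n$ strings that are bunched together at $z_*$ and fan out to the $z_i$.

On the generator $z_*$ we have $\log k_x(z_*)=-\rho+O(1)$ at early times, so (3.7) gives $e^{-\varphi}\le Ce^{-\rho}$. By (4.6), this generator begins at a *finite* Bondi time, after which the news is regular on it. In the $C$-metric this is the point where the second black hole reaches $\mathcal I^+$ and the string attached to it disappears.

If the strings can balance, they bring the remaining black hole to rest. For three strings the late Schwarzian is fixed by its double poles:

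$$\{w_+,z\}=\frac1{\prod_i(z-z_i)}\sum_{i=1}^3\epsilon_i\Big(1-\frac{\epsilon_i}2\Big)\frac{\prod_{l\ne i}(z_i-z_l)}{z-z_i}.\tag{4.7}$$

If the first string dominates, it pulls the black hole out to $z_1$. The map $w_{z_1}$ then has the same form as the early one, with the first string removed and the others bunched at $z_1$.

## 5. General Superrotations

We now ask which jumps

$$[N_{zz}]\equiv N_{zz}\big|_{u=+\infty}-N_{zz}\big|_{u=-\infty}$$

these solutions produce. This is the quantity measured by the velocity kick between nearby detectors [4,5].

Let $w$ be any function that is holomorphic near $z=0$ with $w'(0)\ne0$, and fix any $\epsilon\in(0,1)$. We show that there is a radius $R>0$ such that, for every $M\ge1$, some solution with $2M+2$ strings and total deficit angle $2\pi\epsilon$ has

$$\big|[N_{zz}]+\{w,z\}\big|\le C\,\frac{(|z|/R)^M}{1-|z|/R},\qquad|z|<R ,\tag{5.1}$$

with $C$ independent of $M$.

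Take $z_*=1$, and place a heavy string with $\epsilon_1=2\epsilon/3$ at $z_1=\infty$. Case 2 of the theorem gives

$$\frac{w_+''}{w_+'}=\Gamma\equiv\sum_{i\ge2}\frac{\epsilon_i}{z_i-z},\qquad\frac{w_-''}{w_-'}=\Gamma+\frac{\epsilon-2}{z-1}.$$

The terms $\Gamma'$ and $\Gamma^2$ cancel in the difference of the two Schwarzians. The jump is therefore *linear* in $\Gamma$:

$$[N_{zz}]=(2-\epsilon)\Big[\frac{\epsilon}{2(z-1)^2}+\frac{\Gamma}{z-1}\Big].\tag{5.2}$$

To obtain $-\{w,z\}$, we need $\Gamma$ to approximate

$$\frac{1-z}{2-\epsilon}\{w,z\}+\frac{\epsilon}{2(1-z)}\equiv\sum_{l\ge0}\Gamma_lz^l .$$

Choose $R<1$ so that $2\sum_l|\Gamma_l|R^{l+1}<\epsilon/3$. Place $2M+1$ light strings at equally spaced points $z_i$ of the circle $|z|=R$, with

$$\epsilon_i=\frac1{2M+1}\Big[\frac\epsilon3+2\,\mathrm{Re}\sum_{l<M}\Gamma_lz_i^{\,l+1}\Big].\tag{5.3}$$

These tensions are positive. Summing over roots of unity gives

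$$\sum_{i\ge2}\epsilon_i=\frac\epsilon3,\qquad\sum_{i\ge2}\epsilon_iz_i^{-l-1}=\Gamma_l\quad(0\le l<M).$$

So $\Gamma$ has the required first $M$ Taylor coefficients. The remaining coefficients of both series are bounded by $\epsilon R^{-l-1}/3$, which proves (5.1).

If $\{w,z\}$ is holomorphic and sufficiently small on a fixed neighborhood of $|z|\le1/5$, we may take $R=1/5$. A Lorentz transformation maps this disc to any cap. Thus every finite superrotation is approximated on a small enough cap, and every small enough superrotation is approximated on any given cap.

## 6. Concluding Comment

We close with two open questions and a speculation.

The first question is whether the solutions extend through $U=-\infty$ to include the second black hole. The approach to the teardrop suggests that they do, but a proof would need rates of convergence. The second is whether they have charged versions, in which the Hawking and Unruh temperatures could be matched as in [4].

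The speculation concerns a dual theory on the celestial sphere. The metric $|dw_a|^2$ is a classical saddle of a free boson with vertex operators at the string endpoints. The spherical cone metric of case 3 is a saddle of Liouville theory with vertex operators at the $z_i$. The Einstein equation carries one into the other while decreasing the Liouville energy. It would be interesting to know whether the amplitude for this process can be expressed through the corresponding correlators.

## Appendix A. The Flow on a Conical Sphere

Fix a reference metric $g_0=e^{2\varphi_0}\Omega\gamma$, with $\varphi_0$ smooth, that equals $|z-z_i|^{-2\epsilon_i}dz\,d\bar z$ near each tip. Its curvature $K_0$ is smooth and vanishes near the tips.

For $g_0$, and for every admissible metric, $\mathcal H$ is the domain of the self-adjoint Laplacian defined by the Dirichlet integral. This operator has compact resolvent because $\Omega\in L^p$ for some $p>1$. We give $\mathcal H$ the graph norm of $\Delta_0$.

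For $h\in\mathcal H$ we have $\Delta_\gamma h\in L^q$ for some $q>1$, so $\mathcal H$ embeds in the continuous functions. Smooth functions on the sphere are dense in $\mathcal H$. To see this, approximate $\Delta_0h$ by smooth functions of zero mean that vanish near the tips, and invert $\Delta_0$.

**The Bochner identity.** Suppose $\varphi$ and $h$ are smooth. At coordinate distance $\delta$ from $z_i$ we have $|\nabla h|=O(\delta^{\epsilon_i})$ and $|\nabla^2h|=O(\delta^{2\epsilon_i-1})$, and a circle around the tip has length $O(\delta^{1-\epsilon_i})$. The boundary terms in the integrated Bochner formula are thus $O(\delta^{2\epsilon_i})$. They vanish as $\delta\to0$ because the tensions are positive. Hence

$$\int(\Delta h)^2dA=\int\big(|\nabla^2h|^2+K|\nabla h|^2\big)dA .\tag{A.1}$$

Applied to $g_0$, this bounds the $L^2$ norm of the Hessian by $\|h\|_{\mathcal H}$. So $|\nabla h|$ has finite Dirichlet energy, and by the Sobolev inequality it lies in every $L^p$ with $p<\infty$. By density these bounds hold on all of $\mathcal H$.

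The product rule now shows that $\mathcal H$ is a Banach algebra. Moreover both sides of (A.1) are continuous in $(\varphi,h)\in\mathcal H\times\mathcal H$, so (A.1) holds for every admissible metric and every $h\in\mathcal H$.

**Short-time existence.** We use the following theorem on quasilinear equations [25]. Let $X_1\subset X_0$ be densely embedded Hilbert spaces with interpolation space $X_{1/2}$. Suppose that $\psi\mapsto(\mathsf A(\psi),\mathsf F(\psi))$ is smooth from $X_{1/2}$ to $\mathcal L(X_1,X_0)\times X_0$, and that each $\mathsf A(\psi)$ has maximal $L^2$ regularity. Then

$$\dot\psi+\mathsf A(\psi)\psi=\mathsf F(\psi)$$

has a unique local solution for data in $X_{1/2}$, depending continuously on the data. After the initial time the solution is smooth in $t$ with values in $X_1$. It continues past any finite time at which it has a limit in $X_{1/2}$.

Set $\psi=\varphi-\varphi_0$, so that $K=e^{-2\psi}(K_0-\Delta_0\psi)$. Equation (2.2) takes the form above with

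$$X_0=L^2(g_0),\quad X_1=D(\Delta_0^2),\quad X_{1/2}=\mathcal H,\quad\mathsf A=\Delta^2,\quad\mathsf F=\Delta(e^{-2\psi}K_0),$$

where $\Delta=e^{-2\psi}\Delta_0$. Because $\mathcal H$ is an algebra, these maps are smooth and $\Delta^2$ has domain $X_1$ for every $\psi$. This operator is nonnegative and self-adjoint for an equivalent inner product on $X_0$, so it has maximal $L^2$ regularity. The theorem therefore applies.

The area is conserved since $\int\Delta K\,dA=0$. Smoothness away from the tips follows by elliptic regularity, applied repeatedly to (2.5), to $\Delta K=\dot\varphi$, and to their time derivatives.

Bounds on $\sup|\varphi|$, $\sup|K|$ and $\|\Delta K\|$ bound both $\psi$ and $K$ in $\mathcal H$. They then bound $\Delta_0\psi=K_0-e^{2\psi}K$ in $\mathcal H$, and hence $\psi$ in $X_1$. Since $X_1$ embeds compactly in $\mathcal H$, this gives the compactness used in section 4.3.

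**Monotonicity.** Put $f=\Delta K=\dot\varphi$. Then $\partial_t\,dA=2f\,dA$ and $\dot K=-\Delta f-2Kf$, so

$$\frac{d}{dt}\|K\|^2=-2\|f\|^2-2\int K^2f\,dA .\tag{A.2}$$

Now use $\int K^2f\,dA=-2\int K|\nabla K|^2dA$ and $|\nabla^2K|^2=|\mathring\nabla^2K|^2+\frac12f^2$, together with (A.1) for $h=K$. The right side of (A.2) becomes $-4\|\mathring\nabla^2K\|^2$. Finally, (2.5) gives $\dot E=\int Kf\,dA=-\|\nabla K\|^2$. This proves (2.7).

## Appendix B. Long-Time Estimates

Assume $\sigma\le\sigma_0<2-\epsilon$. By (3.1), the smaller disc cut off by a simple closed curve has area at most $CL^2$.

For a region with several boundary curves, remove from the sphere the smaller disc of each curve. What remains is connected and meets no boundary curve. So either the region or its complement lies in the removed discs, and has area at most $C$ times the square of the total perimeter.

This uniform isoperimetric inequality gives uniform Sobolev inequalities in the standard way, through the coarea formula and Moser iteration. For $h$ of zero mean,

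$$\|h\|\le C\|\nabla h\|,\qquad\int h^4dA\le C\|h\|^2\|\nabla h\|^2,\qquad\sup|h|\le C\|\Delta h\| .\tag{B.1}$$

The first inequality and (2.7) give $\dot E\le-c\,\sigma^2$. Since $\|\nabla K\|^2\le\|K-\kappa\|\,\|f\|$, the second gives $\int K^4dA\le C(1+\|f\|)$. Equation (A.2) then implies

$$\frac d{dt}\|K\|^2\le-\|f\|^2+C .$$

As $\|K\|$ is bounded, integration gives the second bound in (3.4), on any interval of length at most one on which the solution exists.

Differentiating once more,

$$\frac d{dt}\|f\|^2=-2\|\Delta f\|^2-2\int f^3dA-4\int Kf\,\Delta f\,dA .$$

By (B.1), $\sup|f|\le C\|\Delta f\|$ and $\sup|K|\le C(1+\|f\|)$. So $y=1+\|f\|^2$ satisfies

$$\dot y+\|\Delta f\|^2\le Cy^2 .\tag{B.2}$$

The integral of $y$ over a unit interval is bounded. Gronwall's inequality therefore gives $y(t)\le Cy(s)$ whenever $t_0<s\le t\le s+1$.

Suppose the solution had a finite maximal time $T$. Then $y$ would stay bounded as $t\to T$, and by (B.2) $\|\Delta f\|^2$ would be integrable up to $T$. So $\sup|f|$ would be integrable, $\varphi$ would stay bounded, and $\dot\varphi=f$ would be square integrable in time with values in $\mathcal H$. Thus $\varphi$ would have a limit in $\mathcal H$, and the solution would continue. Hence it exists for all $t\ge t_0$.

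For $t\ge t_0+1$, averaging $y(t)\le Cy(s)$ over $s\in[t-1,t]$ gives $y\le C$, and hence $\sup|K|\le C$. Integrating (B.2) then bounds $\int_t^{t+1}(\sup|f|)^2dt'$. Together these prove (3.5).
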